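\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\cli}{\mathcal I}
\newcommand{\cle}{\mathcal E}
\newcommand{\clv}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Spectral functions of matrix Dirac systems:\\ Paley--Wiener sampling, estimates of the potential and admissible spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

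\begin{document}
\maketitle

\begin{abstract}
We study matrix spectral functions through the block Toeplitz determinants of their restrictions to intervals. One only needs to know whether a regularised determinant of order $n$ falls below $\exp(-\eta n^2)$. In these terms we characterise the matrix measures which are sampling for all Paley--Wiener spaces, and we find the critical length that separates sampling from non-sampling. This answers two questions of A.~Sakhnovich, except that at the critical length itself we only reduce the question to sequences. The same data give a two-sided estimate of the $L^2$ norm of the potential of a Dirac system, with constants independent of the spectral function and of the interval. As applications, we prove Beurling's density theorem for vector exponentials with generic directions, and we describe all spectra of Dirac systems whose potentials have bounded mean square.
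\end{abstract}

MSC(2020): 34L40, 34A55, 42C15, 47B35, 31A15

\vspace{0.2em}

{\bf Keywords}: Dirac system, spectral matrix function, sampling measure, block Toeplitz determinant, vector exponentials, logarithmic capacity.

\section{Introduction}

{\bf 1.} We consider the self-adjoint Dirac system
\begin{equation}\label{1.1}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z),\quad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\end{equation}
where $x\ge0$ and $v$ is a $p\times p$ matrix function. Its inverse spectral theory goes back to M.G.~Krein; see \cite{De,MyP,SaSaR}. A.~Sakhnovich \cite{Sa} described the spectral functions $\tau$ of the systems whose potential is square-integrable on $[0,\ell]$. The central condition in his description is that $d\tau$ be {\it $PW_\ell$-sampling}, that is,
\begin{equation}\label{1.2}
C^{-1}\int_\BR|h|^2dt\le\int_\BR h^*\,d\tau\,h\le C\int_\BR|h|^2dt
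\end{equation}
for all $h$ in the Paley--Wiener space $PW_\ell$ of $\BC^p$-valued functions. For $p=1$, such measures were described by Ortega-Cerd\`a and Seip \cite{OS}. The scalar measures which are sampling for every $\ell$ (the {\it $PW$-sampling} measures) were described by Makarov and Poltoratski \cite{MP}. For $p>1$, the two questions are Open Problems a) and b) in \cite[Subsection 5.2]{Sa}. The scalar criteria rest on locating intervals of sufficient mass, and this is not enough for matrix measures (Remark \ref{RkEx}).

A qualitative description also leaves open how large the potential corresponding to a given $\tau$ is. For $p=1$ and measures with a finite logarithmic integral, Szeg\H o-type identities and estimates give an answer \cite{De,BD,BG}. They do not apply if the spectrum has a gap or is purely singular.

{\bf 2.} We treat both questions with one tool. Restrict $d\tau$ to the interval of length $\pi n/\ell$ centred at $x$, and form the block Toeplitz determinant of order $n$ of this restriction. Let $N_\ell(x)$ be the last $n$ for which the regularised determinant is less than $\exp(-\eta n^2)$, where $\eta$ is a small constant (Definition \ref{DnN}).

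Up to an arbitrarily small relative change of $\ell$, the inequalities \eqref{1.2} hold if and only if $N_\ell$ is bounded (Theorem \ref{TmS}). This solves Problem b). It also solves Problem a) for all $\ell$ except one critical value, as Beurling's density theorem does for scalar sequences. At the critical value we prove only a reduction to sequences, which is the matrix counterpart of the reduction in \cite{OS}. A consequence is that, for a separated set $\Lambda$ and generic vectors $u_\la$, the critical length for the frame property of $\{\E^{\I\la x}u_\la\}$ equals $\pi D^-(\Lambda)/p$, where $D^-$ is the lower Beurling density (Theorem \ref{TmG}).

The integral of $N_\ell$ measures the potential. If $w_\ell$ is the Fej\'er mean of $\pi\,d\tau$, then
\begin{equation}\label{1.3}
c\int_0^{(1-\ve)\ell}\|v\|^2dx\le
\int_\BR\Big(\tr(w_\ell-I_p-\log w_\ell)+N_\ell\Big)dt
\le C\int_0^{(1+\ve)\ell}\|v\|^2dx,
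\end{equation}
where $c$ and $C$ depend neither on $\tau$ nor on $\ell$. Moreover, the finiteness of the middle term implies that a system on $[0,(1-\ve)\ell]$ exists (Theorem \ref{TmP}). We deduce that a closed set is the spectrum of a system with $\int_0^\ell\|v\|^2dx=O(\ell)$ if and only if the dyadic intervals in which it has small relative capacity have square-summable lengths (Theorem \ref{TmK}).

{\bf 3.} Vector exponentials have been studied by means of Blaschke--Potapov products \cite{AI}, and averaged densities of matrix measures appear in \cite{GL}. Borichev, Kononova and Sodin \cite{BKS} posed the discrete scalar counterpart of the question behind \eqref{1.3} and answered it for weights with regular deep zeros. For $p=1$ and uniformly locally square-integrable potentials, a necessary condition on the spectrum was found in \cite{EGL} in terms of the Martin function. A related inverse result for random Schr\"odinger operators is due to Kotani \cite{Ko}.

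Several ideas used below are borrowed. Local logarithmic energies occur in Poltoratski's gap and type theorems \cite{P1,P2}. Determinants taken with the accuracy $\exp(o(n^2))$ belong to the theory of regular measures \cite{ST}. Trading a little exponential type for a localising factor goes back to Beurling \cite{Be}, and was applied to Fekete points in \cite{MO}. Lemma \ref{LaA} is an argument of Berezin--Lieb type, and \eqref{tf} is a matrix version of a classical determinant formula for Krein systems (cf.\ \cite{De}).

{\it Notations.} We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure of a set, and $\|v\|^2=\tr v^*v$ for a matrix $v$. The space $PW_a$ consists of the $\BC^p$-valued entire functions of exponential type at most $a$ with $\|h\|_2^2=\int_\BR|h|^2dt<\infty$. Invertible operators are understood to have bounded inverses. We put
\[
d\s=\pi\,d\tau,\quad \mu=\tr\s,\quad
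\|h\|_{\s,\cli}^2=\int_\cli h^*d\s\,h,\quad \|h\|_\s=\|h\|_{\s,\BR},
\]
and $\psi(s)=s-1-\log s$, $\psi(0)=\infty$. The function $\psi$ is convex and nonnegative, and $s\le2+2\psi(s)$.

\section{Preliminaries}

\subsection{Spectral functions of Dirac systems}

Let $u(x,z)$ be the fundamental solution of \eqref{1.1} with $u(0,z)=I_{2p}$. As in \cite{Sa}, a nondecreasing $p\times p$ matrix function $\tau$ is a {\it spectral function} of the system on $[0,r]$ if the map
\[
f\mapsto\frac1{\sqrt2}\int_0^r\begin{bmatrix}I_p&I_p\end{bmatrix}u(x,t)^*f(x)\,dx
\]
is an isometry from $L^2_{2p}(0,r)$ into $L^2_p(d\tau)$. It is the spectral function on $[0,\infty)$ if this holds for all $r$, and then the support of $d\tau$ is the {\it spectrum} of the system. For $v=0$ on $[0,\infty)$ we have $d\s=I_p\,dt$. Every spectral function satisfies
\begin{equation}\label{Pf}
\int_\BR(1+t^2)^{-1}d\mu(t)<\infty,
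\end{equation}
and it determines a square-integrable potential uniquely \cite[Theorem 3.5]{Sa}.

The Plancherel--P\'olya and Bernstein inequalities give
\begin{equation}\label{PP}
\sum_{m\in\BZ}\max_{[m,m+1]}\big(|h|+|h'|\big)^2\le C_a\|h\|_2^2\qquad(h\in PW_a).
\end{equation}
Thus the right inequality in \eqref{1.2} holds if $\mu$ is {\it translation bounded}, that is, if $\sup_x\mu([x,x+1])<\infty$. The converse follows by testing on the translates of one scalar function multiplied by constant vectors. For such $\mu$, we define a bounded operator $T_a\ge0$ on $PW_a$ by
\[
\langle T_ah,h\rangle=\|h\|_\s^2 .
\]
The next proposition is derived from the results of \cite{Sa} in the appendix.

\begin{Pn}\label{PnT}
$(a)$ Let $\mu$ be translation bounded, $T_a$ be invertible and $T_a-I$ be a Hilbert--Schmidt operator. Then, for each $r<a$, $\tau$ is a spectral function of a system on $[0,r]$ with a square-integrable potential.

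$(b)$ Let $\tau$ be a spectral function of a system on $[0,r]$ with a square-integrable potential $v$. Then $T_r$ is bounded and invertible, $T_r-I$ is a Hilbert--Schmidt operator, and
\begin{equation}\label{tf}
\tr\psi(T_r)=\int_0^r(r-x)\|v(x)\|^2dx .
\end{equation}
\end{Pn}

\subsection{Windows and their determinants}

Fix $\ell>0$. The {\it window of order $n$ centred at $x$} is the interval
\[
\cli=\cli_n(x)=\Big[x-\frac{\pi n}{2\ell},\,x+\frac{\pi n}{2\ell}\Big).
\]
We attach to it a $pn\times pn$ block Toeplitz matrix and a number in $[0,\infty]$:
\begin{align}
G&=\Big\{\frac1{|\cli|}\int_\cli\E^{2\pi\I(k-m)t/|\cli|}d\s(t)\Big\}_{m,k=0}^{n-1},\label{G}\\
\Delta_{\ell,n}(x)&=\tr\psi(G)=\tr G-pn-\log\det G.\label{De}
\end{align}
Throughout, $0<\ve<1$ and $0<\eta\le10^{-5}\ve^3$, and $n_0$ is any integer that is large enough in terms of $p$, $\ve$ and $\eta$.

\begin{Dn}\label{DnN}
A window of order $n\ge n_0$ is called regular if $\Delta_{\ell,n}(x)\le\eta n^2$, and singular otherwise. We set
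\[
N_\ell(x)=\sup\{n\ge n_0:\ \cli_n(x)\ \text{is singular}\}\qquad(\sup\emptyset=0).
\]
If \eqref{Pf} holds, we also set
\[
w_\ell(x)=\int_\BR\frac{\sin^2\ell(x-t)}{\pi\ell(x-t)^2}\,d\s(t),\qquad
\cle_\ell(\tau)=\int_\BR\big(\tr\psi(w_\ell)+N_\ell\big)dx .
\]
\end{Dn}

Consider the substitution $\s(\cdot)\to\kappa\s(\cdot/\kappa)$, $\ell\to\ell/\kappa$, $v(x)\to\kappa v(\kappa x)$. It takes spectral functions to spectral functions, preserves the matrices \eqref{G} of corresponding windows, and multiplies all three terms in \eqref{1.3} by $\kappa$. Hence we may assume in the proofs that
\begin{equation}\label{norm}
\ell=\pi,\quad\text{so that}\quad|\cli_n(x)|=n\quad\text{and}\quad\tr G=\mu(\cli).
\end{equation}
In this normalisation, a {\it polynomial} is a function $q(t)=\sum_{k=0}^{n-1}c_k\E^{2\pi\I kt/n}$ with $c_k\in\BC^p$. If the polynomials are given the norm of $L^2(\cli,dt/n)$, then $G$ is the operator of the quadratic form $n^{-1}\|q\|^2_{\s,\cli}$.

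\subsection{Two inequalities}

For an operator $T\ge0$ and an orthonormal system $\{e_k\}$, Jensen's inequality gives
\begin{equation}\label{J}
\sum_k\psi\big(\langle Te_k,e_k\rangle\big)\le\tr\psi(T).
\end{equation}

\begin{La}\label{LaA}
$(a)$ If $\mu$ is translation bounded, $f_1,\dots,f_m\in PW_a$ and $b>a$, then
\[
\int_\BR\log\Big(1+\sum_k|f_k|^2\Big)dt\le\sum_k\|f_k\|_\s^2+\frac\pi{b-a}\tr\psi(T_b).
\]
$(b)$ Let \eqref{norm} hold, let $\cli=\cli_n(x)$, and let $q$ be a polynomial of degree at most $n-d$, where $d$ is a positive integer. Then
\[
\int_\cli\log(1+|q|^2)\,dt\le\|q\|_{\s,\cli}^2+\frac nd\,\Delta_{\pi,n}(x).
\]
\end{La}

\begin{proof}
The inequality $\psi((1+\xi)s)\ge0$ reads $\log(1+\xi)\le\xi s+\psi(s)$. Let $M$ be a Hilbert--Schmidt operator. Applying this inequality and \eqref{J} to the eigenvectors of $MM^*$, we obtain
\begin{equation}\label{M}
\log\det(I+M^*M)\le\tr(M^*TM)+\tr\psi(T).
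\end{equation}
To prove $(a)$, take $T=T_b$, and let $M$ be multiplication by $F=[f_1\ \dots\ f_m]$, acting from the $\BC^m$-valued space $PW_{b-a}$ into $PW_b$. Every orthonormal basis $\{g_i\}$ of the former space satisfies $\sum g_i(t)g_i(t)^*=\theta I_m$, where $\theta=(b-a)/\pi$. Hence $M$ is Hilbert--Schmidt and $\tr(M^*TM)=\theta\sum\|f_k\|_\s^2$. Choose the $g_i$ to be eigenvectors of $M^*M$. By the concavity of the logarithm,
\[
\log\det(I+M^*M)\ge\sum_i\int g_i^*\log(I_m+F^*F)\,g_i\,dt=\theta\int\log\det(I_m+F^*F)\,dt.
\]
Since $\det(I_m+F^*F)\ge1+\sum|f_k|^2$, statement $(a)$ follows from \eqref{M}.

The proof of $(b)$ is the same. Here $T=G$, the operator $M$ multiplies the scalar polynomials of degree less than $d$ by $q$, and $\theta=d/n$.
\end{proof}

\begin{La}\label{LaB}
Let $f$ be an entire vector function of exponential type at most $a$ which is bounded on $\BR$. Then, for $y\in\BR$ and $r>0$,
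\begin{equation}\label{B}
\log|f(y)|\le ar+\frac2{\pi r}\int_\BR\log^+|f|\,dt .
\end{equation}
If $|f|$ is $n$-periodic on $\BR$ and $2r\le n$, the integral may be taken over one period.
\end{La}

\begin{proof}
The subharmonic function $\log|f(t+\I s)|$ is at most $a|s|$ plus the Poisson integral of $\log^+|f|$. Average this inequality over the disc with centre $y$ and radius $r$. In the second term, enlarge the disc to a square, and use that convolution with the Poisson kernel preserves integrals over $\BR$ and over a period.
\end{proof}

For a polynomial $q$, the lemma applies to $\E^{-\I\pi t}q$ with $a=\pi$.

\section{Regular and singular windows}

In this section we assume \eqref{norm} and put $\de=\ve/4$. The constants do not depend on $\tau$, $x$, $n$ or $n_0$.

{\bf 1.} On a regular window, the measure controls the values of functions of slightly smaller type.

\begin{La}\label{LaR}
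Let $\cli=\cli_n(x)$ be regular, $|y-x|\le n/4$ and $h\in PW_{(1-2\de)\pi}$. Then $\mu(\cli)\le2pn+n^2$ and
\begin{equation}\label{R}
|h(y)|^2\le\E^n\|h\|_{\s,\cli}^2+\frac1{16}\int_\BR\frac{|h(t)|^2}{1+(t-y)^2}\,dt .
\end{equation}
\end{La}

\begin{proof}
The bound for $\mu(\cli)=\tr G$ follows from $s\le2+2\psi(s)$.

Step 1. We show that the polynomials $q$ of degree at most $(1-\de)n$ satisfy
\begin{equation}\label{R1}
\sup_\BR|q|\le\E^{\de n/8}\|q\|_{\s,\cli}.
\end{equation}
Let $\|q\|_{\s,\cli}\le1$. Lemma \ref{LaA}$(b)$ with $d=\lceil\de n\rceil$ gives $2\int_\cli\log^+|q|\le1+\eta n^2/\de$. Apply Lemma \ref{LaB} with $r=\de n/64$. Since $\eta\le\de^3/400$ and $n$ is large,
\[
\log\sup_\BR|q|\le\frac{\pi\de n}{64}+\frac{64}{\pi\de n}\Big(1+\frac{\eta n^2}\de\Big)\le\frac{\de n}8 .
\]
Now \eqref{R1} follows by homogeneity.

Step 2. Denote the integral in \eqref{R} by $H^2$. Since $h=h*\varphi$ for a fixed Schwartz function $\varphi$, the Cauchy--Schwarz inequality gives $|h(t)|\le C(1+|t-y|)H$. Put
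\[
f(t)=\E^{\I(1-\de)\pi t}\Big(\frac{\sin\kappa(t-y)}{\kappa(t-y)}\Big)^mh(t),\qquad
\kappa=\frac{4\E}n,\quad m=\Big\lfloor\frac{\de\pi n}{4\E}\Big\rfloor .
\]
For large $n$ we have $m\ge\max(3,\de n/4)$. The Fourier spectrum of $f$ lies in $[0,2(1-\de)\pi]$. Therefore $q(t)=\sum_{k\in\BZ}f(t+kn)$ is a polynomial of degree at most $(1-\de)n$.

For $|s-y|\ge n/4$ we have $|f(s)|\le\E^{-m}\big(n/(4|s-y|)\big)^3|h(s)|$. If $t\in\cli$ and $k\ne0$, then $|t+kn-y|\ge|k|n/4$. Hence
\[
R:=\sup_\cli|q-f|\le Cn\,\E^{-\de n/4}H .
\]
Finally, $|f|\le|h|$ on $\BR$, with equality at $y$. By \eqref{R1},
\[
|h(y)|\le R+\E^{\de n/8}\big(\|h\|_{\s,\cli}+\mu(\cli)^{1/2}R\big)
\le\E^{\de n/8}\|h\|_{\s,\cli}+Cn^2\E^{-\de n/8}H .
\]
For $n\ge n_0$ this implies \eqref{R}.
\end{proof}

{\bf 2.} A singular window either has a large mass, or carries a large function of slightly greater type whose norm in $L^2(d\s)$ over the window is small.

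\begin{La}\label{LaS}
Let $\cli=\cli_n(x)$ be singular and $\mu(\cli)\le\eta n^2/2$. Then there is $f\in PW_{(1+\de)\pi}$ such that
\begin{align}
&\|f\|_{\s,\cli}\le1,\qquad|f(t)|\le(1+|t-x|)^{-1}\quad(t\in\BR\setminus\cli),\label{S1}\\
&\sup_\cli|f|\ge\E^{cn},\qquad\int_\cli\log^+|f|\,dt\ge c^2n^2/16,\label{S2}
\end{align}
where $c>0$ depends only on $p$ and $\eta$.
\end{La}

\begin{proof}
We may assume that $x=0$. By \eqref{De}, $\det G<\exp(-\eta n^2/2)$. So the least eigenvalue of $G$ is less than $\E^{-2\beta n}$, where $\beta=\eta/(4p)$. Hence there is a polynomial $q$ with
\[
\sup_\BR|q|=1,\qquad\|q\|_{\s,\cli}\le\sqrt n\,\E^{-\beta n}.
\]
Put
\[
f(t)=\frac{\sin(t/n)}{4t}\,\cos\Big(2\beta\sqrt{t^2-n^2/4}\Big)\,\E^{-\I\pi t}q(t).
\]
This is an entire function of type at most $\pi+2\beta+1/n\le(1+\de)\pi$. On $\BR\setminus\cli$ the cosine is at most $1$ in modulus. On $\cli$ it equals $\cosh\big(2\beta\sqrt{n^2/4-t^2}\big)\le\E^{\beta n}$. This gives \eqref{S1}.

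Let $\rho=(\beta/40)^2$. Denote by $\E^{-A}$ the maximum of $|q|$ over $|t|\le(\frac12-\rho)n$, and let it be attained at $t_0$. Apply Lemma \ref{LaB} to $\E^Aq$, at a point where $|q|=1$, with $r=4\rho n$. We get $A\le4\pi\rho n+A/\pi$, and so $A\le20\rho n=\beta^2n/80$.

On the other hand, $n^2/4-t_0^2\ge\rho n^2/4$, so the cosine at $t_0$ is at least $\frac12\exp(\beta^2n/40)$. Thus
\[
|f(t_0)|\ge(16n)^{-1}\exp(\beta^2n/80)\ge\E^{cn},\qquad c=\beta^2/100 .
\]
Since $|f|\le1$ on $\BR\setminus\cli$, the second inequality in \eqref{S2} follows from \eqref{B} with $a=2\pi$ and $r=cn/(4\pi)$.
\end{proof}

\section{$PW$-sampling matrix measures}

{\bf 1.} The {\it critical length} $\ell_*(\tau)$ is the supremum of those $\ell$ for which $d\tau$ is $PW_\ell$-sampling. Thus \eqref{1.2} holds for $\ell<\ell_*$ and fails for $\ell>\ell_*$.

\begin{Tm}\label{TmS}
Let $\tau$ be any nondecreasing $p\times p$ matrix function on $\BR$.

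$(a)$ Suppose that, for a single $n\ge n_0$, the windows $\cli_n(x)$ with $x\in\frac{\pi n}{2\ell}\BZ$ are regular. Then $d\tau$ is $PW_{(1-\ve)\ell}$-sampling.

$(b)$ Suppose that $d\tau$ is $PW_b$-sampling for some $b>\ell$. Then $\sup_x\Delta_{\ell,n}(x)=o(n^2)$ as $n\to\infty$. In particular, $N_\ell$ is bounded.

Consequently,
\begin{equation}\label{crit}
\ell_*(\tau)=\sup\Big\{\ell>0:\ \sup_x\Delta_{\ell,n}(x)=o(n^2)\Big\}.
\end{equation}
\end{Tm}

\begin{proof}
We assume \eqref{norm}.

$(a)$ By Lemma \ref{LaR}, $\mu$ is translation bounded. Integrate \eqref{R} over $|y-x|\le n/4$ and sum over $x\in\frac n2\BZ$. This gives
\[
\|h\|_2^2\le n\E^n\|h\|_\s^2+\tfrac14\|h\|_2^2\qquad(h\in PW_{(1-\ve)\pi}),
\]
and the left inequality in \eqref{1.2} follows.

$(b)$ Take $\ve$ with $(1+\ve)\pi\le b$, and any $\eta\le10^{-5}\ve^3$. Since $\mu$ is translation bounded, Lemma \ref{LaS} applies to every singular window of large order $n$. By \eqref{S1}, the norm $\|f\|_\s$ is bounded independently of the window. By \eqref{S2} and \eqref{PP}, $\|f\|_2\ge c'\E^{cn}$. Hence the orders of the singular windows are bounded. As $\eta$ may be arbitrarily small, $(b)$ is proved.

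Formula \eqref{crit} follows, because $\ve$ in $(a)$ is arbitrary.
\end{proof}

Taking $\ve=1/2$ and $\eta=10^{-6}$, so that $n_0$ depends only on $p$, we obtain the solution of Problem b).

\begin{Cy}\label{CyB}
The measure $d\tau$ is $PW$-sampling if and only if there are arbitrarily large $\ell$ such that $\sup_x\Delta_{\ell,n}(x)\le10^{-6}n^2$ for some $n=n(\ell)\ge n_0$.
\end{Cy}

\begin{Rk}\label{RkEx}\rm
Let $p=2$ and $d\tau=uu^*dt$, where $u^*=[g\ \ {-1}]$ and $g$ is continuous and $2\pi$-periodic. Then $d\tau$ is $PW$-sampling if and only if $g$ is not a ratio of trigonometric polynomials.

Indeed, if $g=q_2/q_1$, then all scalar multiples of the column $(q_1,q_2)$ have zero norm in $L^2_2(d\tau)$. Otherwise, $\|\cdot\|_{\s,[0,2\pi)}$ is a norm on the trigonometric polynomials with frequencies in $[-\ell-1,\ell+1]$, and so it is equivalent to the $L^2$ norm. Apply this to $\sum_kh(t+2\pi k)\E^{-\I\theta(t+2\pi k)}$ and integrate over $\theta\in[0,1]$ to get \eqref{1.2}.

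For $g=\E^{\I t}$, every interval of length $r$ has mass at least $c(r)I_2$ with $c(r)>0$. So the literal matrix analogue of the criterion in \cite{MP} is false. A correct criterion has to detect algebraic relations between the directions of the measure.
\end{Rk}

{\bf 2.} The criterion has a geometric form. Let $\BS$ be the unit sphere of $\BC^p$. Diagonalising $d\s/d\mu$, we find a positive measure $\widetilde\s$ on $\BR\times\BS$ such that
\[
\|h\|_\s^2=\int|u^*h(t)|^2\,d\widetilde\s(t,u).
\]
For $pn$ points $(t_k,u_k)$ with $t_k\in\cli=\cli_n(x)$, introduce the vector Vandermonde determinant
\begin{equation}\label{V}
\clv=\det\big\{\begin{bmatrix}u_k^*&\zeta_ku_k^*&\dots&\zeta_k^{n-1}u_k^*\end{bmatrix}\big\}_{k=1}^{pn},\qquad\zeta_k=\E^{2\pi\I t_k/|\cli|}.
\end{equation}
The integral form of the Cauchy--Binet formula gives
\begin{equation}\label{He}
(pn)!\,|\cli|^{pn}\det G=\int_{(\cli\times\BS)^{pn}}|\clv|^2\,d\widetilde\s^{\,\otimes pn}.
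\end{equation}
Call the window {\it $\eta$-massive} if the configurations with $|\clv|\ge\exp(-\eta n^2)$ have $\widetilde\s^{\,\otimes pn}$-measure at least $\exp(-\eta n^2)$. For $p=1$, these are the configurations of $n$ points on the circle whose logarithmic energy is almost minimal.

\begin{Cy}
Let $\mu$ be translation bounded. Then $\ell_*(\tau)$ is the supremum of those $\ell$ for which, given any $\eta>0$, all windows of sufficiently large order are $\eta$-massive.
\end{Cy}

\begin{proof}
We have $\tr G=O(n)$ and $\mu(\cli)=O(n)$, and Hadamard's inequality gives $|\clv|^2\le n^{pn}$. By \eqref{He}, an $\eta$-massive window has $\Delta_{\ell,n}\le3\eta n^2+O(n\log n)$, and any other window has $\Delta_{\ell,n}\ge\eta n^2-O(n\log n)$. It remains to use \eqref{crit}.
\end{proof}

At $\ell=\ell_*$ both cases occur, as the counting measures of $\BZ$ and $\BZ\setminus\{0\}$ show. The following reduction is valid for every $\ell$, including the critical one. A sequence $\{(t_k,u_k)\}$ is called sampling if the measure $\sum u_ku_k^*\de_{t_k}$ is $PW_\ell$-sampling.

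\begin{Pn}
The measure $d\tau$ is $PW_\ell$-sampling if and only if $\mu$ is translation bounded and there are disjoint bounded Borel sets $U_k\subset\BR\times\BS$ such that $\inf_k\widetilde\s(U_k)>0$ and every sequence with $(t_k,u_k)\in U_k$ is sampling.
\end{Pn}

\begin{proof}
Given such sets, choose the points $(t_k,u_k)$ independently, with the distributions $\widetilde\s|_{U_k}/\widetilde\s(U_k)$. The best constant $A$ in the inequality $\sum|u_k^*h(t_k)|^2\ge A\|h\|_2^2$ is a positive random variable. Taking expectations, we get $\|h\|_\s^2\ge\inf_k\widetilde\s(U_k)\,\mathbb EA\,\|h\|_2^2$.

Conversely, let $d\tau$ be sampling, with $\|h\|_\s\ge\alpha\|h\|_2$. Split $\BR$ into intervals of length $1/m$, split $\BS$ into finitely many sets of diameter at most $1/m$, and let $U$ run over the products. By \eqref{PP}, for any points $(t_U,u_U)\in U$,
\[
\Big(\sum_U\widetilde\s(U)|u_U^*h(t_U)|^2\Big)^{1/2}\ge\Big(\alpha-\frac Cm\Big)\|h\|_2,\qquad
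\sum_U|u_U^*h(t_U)|^2\le C_m\|h\|_2^2 .
\]
Fix $m\ge2C/\alpha$. The numbers $\widetilde\s(U)$ are bounded, and so the sets with $\widetilde\s(U)\ge\alpha^2/(8C_m)$ have the required property.
\end{proof}

{\bf 3.} Let $\Lambda\subset\BR$ be separated, and let
\[
D^-(\Lambda)=\lim_{r\to\infty}\ \inf_x\ \frac{\#\big(\Lambda\cap[x,x+r)\big)}r .
\]
For $p=1$, Beurling's theorem (see \cite{Be,OS}) states that $\sum_{\la\in\Lambda}\de_\la$ is $PW_b$-sampling whenever $b<\pi D^-(\Lambda)$. For $\mathbf u=\{u_\la\}\in\ell^\infty(\Lambda,\BC^p)$, put $d\tau_{\mathbf u}=\sum u_\la u_\la^*\de_\la$. This measure is $PW_\ell$-sampling exactly when $\{\E^{\I\la x}u_\la\}$ is a frame in $L^2_p(-\ell,\ell)$.

\begin{Tm}\label{TmG}
We always have $\ell_*(\tau_{\mathbf u})\le\pi D^-(\Lambda)/p$. For each $\ell<\pi D^-(\Lambda)/p$, the sequences $\mathbf u$ for which $d\tau_{\mathbf u}$ is $PW_\ell$-sampling form an open dense subset of $\ell^\infty(\Lambda,\BC^p)$. Hence $\ell_*(\tau_{\mathbf u})=\pi D^-(\Lambda)/p$ on a dense $G_\de$ set.
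\end{Tm}

\begin{proof}
If $\ell<\ell_*$, then $\det G>0$ for all windows of large order. Each of them therefore contains at least $pn$ points of $\Lambda$, which proves the first statement. Openness follows from \eqref{PP}.

To prove density, we rescale so that $\ell\le(1-\ve)\pi$ for some $\ve$, and $D^-(\Lambda)>p$. By Beurling's theorem, Theorem \ref{TmS}$(b)$ applies to the scalar measure $\sum\de_\la$ with the length $p\pi$. Its windows of order $pn$ are the intervals $\cli_n(x)$ of length $n$. Each contains $O(n)$ points of $\Lambda$. By \eqref{He}, we can select $pn$ of these points so that the ordinary Vandermonde determinant of the numbers $\zeta_k$ has modulus at least $\exp(-o(n^2))$. Here and below the estimates are uniform in $x$.

For the selected points, $\clv$ in \eqref{V} is a multilinear form in the rows $u_k^*$, with $p^{pn}$ coefficients. At $u_k^*=[1\ \ \zeta_k^n\ \dots\ \zeta_k^{(p-1)n}]$ it equals the ordinary Vandermonde determinant up to sign. So one of its coefficients has modulus at least $\exp(-o(n^2))$.

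Given $\mathbf u$ and $s>0$, consider $\mathbf u+s\omega$, where all coordinates of all vectors $\omega_\la$ are independent and uniformly distributed on the unit circle. Then $\clv$ is a polynomial of degree at most one in each coordinate of $\overline\omega$, and its top coefficients are those above multiplied by $s^{pn}$. Apply Jensen's formula
\[
\int_0^1\log|a+b\E^{2\pi\I\theta}|\,d\theta=\log\max(|a|,|b|)
\]
to one coordinate after another. This gives $\mathbb E\log|\clv|\ge-o(n^2)$. Also, $\log|\clv|\le O(n\log n)$ by Hadamard's inequality. By Markov's inequality, for large $n$ the event $|\clv|<\exp(-\eta n^2/4)$ has probability at most $1/10$.

Consider these events for $x\in\frac n2\BZ$. Each is independent of the family of all the others except its two neighbours. Since $3\E/10<1$, the Lov\'asz local lemma \cite[Chapter 5]{AS} shows that any finite number of them can be avoided. The events are open in a compact product of circles, so some $\omega$ avoids them all. For this $\omega$ we have $\det G\ge n^{-pn}|\clv|^2$, and hence
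\[
\Delta_{\pi,n}(x)\le\eta n^2/2+O(n\log n)\le\eta n^2\qquad(x\in\tfrac n2\BZ).
\]
By Theorem \ref{TmS}$(a)$, the measure $d\tau_{\mathbf u+s\omega}$ is $PW_\ell$-sampling.
\end{proof}

\section{Direct and inverse estimates of the potential}

{\bf 1.} We now prove \eqref{1.3}.

\begin{Tm}\label{TmP}
There is a constant $C$, depending only on $p$, $\ve$, $\eta$ and $n_0$, such that the following holds for all $\ell>0$ and all nondecreasing $\tau$ satisfying \eqref{Pf}.

$(a)$ If $\cle_\ell(\tau)<\infty$, then $\tau$ is a spectral function of a Dirac system on $[0,(1-\ve)\ell]$, and
\[
\int_0^{(1-\ve)\ell}\|v(x)\|^2dx\le C\,\cle_\ell(\tau).
\]
$(b)$ If $\tau$ is a spectral function of a Dirac system on $[0,(1+\ve)\ell]$ with a square-integrable potential, then
\[
\cle_\ell(\tau)\le C\int_0^{(1+\ve)\ell}\|v(x)\|^2dx .
\]
\end{Tm}

In the proof we assume \eqref{norm} and write $w=w_\pi$, $N=N_\pi$, $\cle=\cle_\pi(\tau)$ and $\de=\ve/4$. The integral of $\sin^2(\pi t)/(\pi t)^2$ over $[0,1/2]$ exceeds $1/5$. Hence, for every interval $\cli$ with $|\cli|\ge1$,
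\begin{equation}\label{mass}
\mu(\cli)\le5\int_\cli\tr w\,dt\le10p|\cli|+10\int_\cli\tr\psi(w)\,dt .
\end{equation}

\begin{proof}[Proof of $(a)$]
Put $a=(1-2\de)\pi$. By \eqref{mass}, $\mu$ is translation bounded, and so $T_a$ and $w$ are bounded.

Step 1. Take a real even function $\chi\in C_0^\infty(-2\pi,2\pi)$ equal to $1$ on $[-2a,2a]$. Let $\varphi$ have the Fourier transform $\chi(\xi)/(1-|\xi|/2\pi)$. This transform is Lipschitz and compactly supported, so $\varphi\in L^1(\BR)$. For $h\in PW_a$, the entries of $hh^*$ have Fourier spectrum in $[-2a,2a]$, where convolution with $\varphi$ inverts convolution with the Fej\'er kernel. Therefore
\[
\langle(T_a-I)h,h\rangle=\int_\BR h^*\big(\varphi*(w-I_p)\big)h\,dt .
\]
Write $w-I_p=W_1+W_2$, where $W_1(t)$ is the spectral part of $w(t)-I_p$ corresponding to the eigenvalues greater than $1$. Since $\min(|s-1|,|s-1|^2)\le4\psi(s)$, we have $\int(\tr W_1+\tr W_2^2)\,dt\le4\cle$.

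Let $X_i$ be the compression to $PW_a$ of multiplication by $\varphi*W_i$. The reproducing kernel of $PW_a$ equals $(a/\pi)I_p$ on the diagonal. Hence the trace norm of $X_1$ and the squared Hilbert--Schmidt norm of $X_2$ are at most $C\cle$. In particular, $T_a-I$ is Hilbert--Schmidt. Let $\{e_k\}$ be an orthonormal basis of eigenvectors of $T_a$, with eigenvalues $\la_k$. Then
\begin{equation}\label{P1}
\sum_k\min\big(|\la_k-1|,|\la_k-1|^2\big)\le\sum_k\Big(2|\langle X_1e_k,e_k\rangle|+4\langle X_2e_k,e_k\rangle^2\Big)\le C\cle .
\end{equation}

Step 2. We count the small eigenvalues. For $n\ge n_0$, let $Y_n=\{x:N(x)\ge n\}$. If $x\notin Y_n$, then $\cli_n(x)$ is regular. Integrating \eqref{R} with $y=x$ over these $x$, we obtain
\[
\|h\|_2^2\le\int_{Y_n}|h|^2dt+n\E^n\|h\|_\s^2+\tfrac14\|h\|_2^2\qquad(h\in PW_a).
\]
Thus $\la_k\le\E^{-3n}$ implies $\int_{Y_n}|e_k|^2dt\ge1/2$. Since $\sum_k|e_k(t)|^2=pa/\pi\le p$, it follows that
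\[
\#\{k:\ \la_k\le\E^{-3n}\}\le2p|Y_n| .
\]
As $|Y_n|\to0$, the operator $T_a$ is invertible. Summation over $n$ gives
\begin{equation}\label{P2}
\sum_k\log^+\big(\E^{-3n_0}/\la_k\big)\le6p\sum_{n\ge n_0}|Y_n|\le6p\int_\BR N\,dt .
\end{equation}

Step 3. For all $s>0$ we have
\[
\psi(s)\le C\min(|s-1|,|s-1|^2)+\log^+(\E^{-3n_0}/s).
\]
So \eqref{P1} and \eqref{P2} yield $\tr\psi(T_a)\le C\cle$. Apply Proposition \ref{PnT} with $r=(1-3\de)\pi$. The operator $T_r$ is a compression of $T_a$, and so $\tr\psi(T_r)\le\tr\psi(T_a)$ by \eqref{J}. Now \eqref{tf} gives $\de\pi\int_0^{(1-\ve)\pi}\|v\|^2dx\le C\cle$.
\end{proof}

\begin{proof}[Proof of $(b)$]
Put $b=(1+\ve)\pi$ and $F=\tr\psi(T_b)$. By \eqref{tf}, it suffices to show that $\cle\le CF$. The constants in this proof do not depend on $n_0$.

Step 1. Fix $x$. Let $m$ run over $\BZ$, and let $g$ run over an orthonormal basis of eigenvectors of $w(x+m)$. The functions
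\[
t\mapsto\frac{\sin\pi(t-x-m)}{\pi(t-x-m)}\,g
\]
are orthonormal in $PW_b$, and the form of $T_b$ takes the values $g^*w(x+m)g$ on them. By \eqref{J}, $\sum_m\tr\psi(w(x+m))\le F$. Integrating over $x\in[0,1]$, we get
\begin{equation}\label{P3}
\int_\BR\tr\psi(w)\,dt\le F .
\end{equation}

Step 2. We claim that any finite family of disjoint singular windows $\cli_{n_k}(x_k)$ satisfies
\begin{equation}\label{P4}
\sum_kn_k^2\le CF .
\end{equation}
For the windows of mass greater than $\eta n_k^2/2$, this follows from \eqref{mass} and \eqref{P3}, provided that $n_0\ge40p/\eta$.

Let $m$ be the number of the remaining windows, and let $f_k$ be the corresponding functions from Lemma \ref{LaS}. Their centres are at least $1$ apart, so $\sum_k(1+|t-x_k|)^{-2}\le C$. Using \eqref{S1}, then \eqref{mass} on unit intervals, and then \eqref{P3}, we obtain
\[
\sum_k\|f_k\|_\s^2\le m+\sum_k\int_\BR\frac{d\mu(t)}{(1+|t-x_k|)^2}\le C(m+F).
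\]
The windows are disjoint, so \eqref{S2} and Lemma \ref{LaA}$(a)$ give $\sum n_k^2\le C(m+F)$, with the sum taken over these $m$ windows. Since $m\le n_0^{-2}\sum n_k^2$ and $n_0$ is large, \eqref{P4} follows.

Step 3. By \eqref{P4}, the orders of the singular windows are bounded. Select singular windows one by one, each time taking a window of the largest order among those disjoint from the previous ones. By \eqref{P4}, the process stops. Every singular window then meets a selected window of at least the same order. So if $N(x)>0$, there is $k$ with $N(x)\le n_k$ and $|x-x_k|\le n_k$. Hence $\int N\,dt\le2\sum n_k^2\le CF$. Together with \eqref{P3}, this proves $(b)$.
\end{proof}

{\bf 2.} For the rest of the paper we fix $\ve=1/2$ and $\eta=10^{-6}$. Theorem \ref{TmP} and the uniqueness of the potential give the following description of spectral functions on the semiaxis.

\begin{Cy}\label{CyH}
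Let \eqref{Pf} hold. Then $\tau$ is the spectral function of a Dirac system on $[0,\infty)$ with a locally square-integrable potential if and only if $\cle_\ell(\tau)<\infty$ for all $\ell$. In this case, for each $\alpha>0$,
\begin{align*}
\int_0^\ell\|v\|^2dx=O(\ell^\alpha)\quad&\Longleftrightarrow\quad\cle_\ell(\tau)=O(\ell^\alpha)\qquad(\ell\to\infty),\\
\int_0^\infty\frac{\|v(x)\|^2}{(1+x)^\alpha}\,dx<\infty\quad&\Longleftrightarrow\quad\int_1^\infty\frac{\cle_\ell(\tau)}{\ell^{1+\alpha}}\,d\ell<\infty .
\end{align*}
\end{Cy}

\begin{Rk}\rm
The term $N_\ell$ cannot be omitted. Let $p=1$, and let $\s$ be the Lebesgue measure on $\BR\setminus[-1,1]$. For large $\ell$ we have $\int\psi(w_\ell)\,dt=O(\log\ell)$, while $N_\ell\ge c\ell$ on $[-\frac12,\frac12]$.
\end{Rk}

\section{On the spectra of Dirac systems}

Let $\capa$ denote logarithmic capacity; the standard facts used below are in \cite[Chapters 3 and 5]{Ra}. Given a closed set $K\subset\BR$, we call a dyadic interval $J$ {\it thin} if $\capa(K\cap\overline J)<|J|/100$.

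\begin{Tm}\label{TmK}
Let $p\ge1$. A closed set $K\subset\BR$ is the spectrum of a Dirac system on $[0,\infty)$ with $\int_0^\ell\|v\|^2dx=O(\ell)$ as $\ell\to\infty$ if and only if
\begin{equation}\label{K}
\sum_{J\ \mathrm{thin}}|J|^2<\infty .
\end{equation}
\end{Tm}

\begin{proof}
Step 1 (necessity). Let $J$ be thin, and let $x$ lie in the middle half of $J$. For $\ell=2^m\pi$ with large $m$, the interval $\cli$ with centre $x$ and length $|J|/2$ is a window of order $n=\ell|J|/(2\pi)$. The map $t\mapsto\E^{2\pi\I t/|\cli|}$ has the Lipschitz constant $4\pi/|J|$, so the image of $K\cap\overline\cli$ has capacity less than $1/2$. Hence, for each $k$, some monic polynomial of degree $k$ is bounded by $C2^{-k}$ on this image.

Passing from the monomials to these polynomials does not change $\det G$. By Hadamard's inequality, $\det G\le\prod_{k<n}(C4^{-k})^p$, where $C$ does not depend on $n$. So the window is singular for large $m$, and
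\[
\liminf_{m\to\infty}N_\ell(x)/\ell\ge|J|/(2\pi).
\]
By Fatou's lemma and Corollary \ref{CyH}, the sums $\sum|J|^2$ over disjoint families of thin intervals are uniformly bounded. In particular, each thin interval lies in a maximal one. The sum \eqref{K} is at most twice the sum over the maximal intervals, and so it is finite.

Step 2 (construction). Let \eqref{K} hold. It suffices to treat $p=1$, since a scalar potential may be multiplied by $I_p$. Start from a partition of $\BR$ into dyadic intervals of equal length, none of them thin. Bisect an interval $J$ as long as neither half is thin and $|J|>(1+\dist(0,J))^{-2}$. We obtain a locally finite partition into intervals $J$ which are not thin, with $\sum|J|^2<\infty$. From now on, $J$ runs over this partition.

Let $\omega_J$ be the equilibrium measure of $K\cap\overline J$, and put $\s=\sum|J|\,\omega_J$. This measure is translation bounded. By Frostman's theorem,
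\begin{equation}\label{Fr}
\int\log\frac1{|t-s|}\,d\omega_J(s)\le\log\frac1{\max\big(\dist(t,J),|J|/100\big)}\le\log\frac{101}{|t-s'|}
\end{equation}
for all $t\in\BR$ and $s'\in J$. We show that $\cle_\ell(\tau)\le C\ell\sum|J|^2$.

Step 3 (the term $N_\ell$). Let $\cli=\cli_n(x)$ be a window such that all $J$ meeting it satisfy $|J|\le\kappa|\cli|$, where $\kappa\le1/4$. Restrict $\s/|\cli|$ to the union of the $J\subset\cli$, rescale $\cli$ to $[0,1)$, and denote the resulting measure by $\nu$. Its mass lies in $[\frac12,1]$. Put $\Gamma(t)=-\log|2\sin\pi t|$, and let $\Gamma[\nu]=\iint\Gamma(t-s)\,d\nu\,d\nu\ge0$. Formula \eqref{He} and Jensen's inequality give
\[
\log\det G\ge-\log n!-n\log2-4n^2\,\Gamma[\nu].
\]
Since $\tr G\le2n$, we get $\Delta_{\ell,n}(x)\le4n^2\Gamma[\nu]+2n+n\log n$.

Let $\kappa\le r\le1/4$. We have
\[
\Gamma(t)\le\min\big(\Gamma(t),\log(1/r)\big)+\log^+\big(r/\dist(t,\BZ)\big).
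\]
The first term is Lipschitz and has a nonpositive mean value. As $\nu$ gives each rescaled $J\subset\cli$ its length, this term contributes at most $C_r\kappa$ to $\Gamma[\nu]$. For a fixed $t$, the second term involves only the intervals within distance $r$ of $t$ modulo $1$. By \eqref{Fr}, it contributes at most $C\int_{|s|\le2r}\log(202r/|s|)\,ds\le C'r$.

Choose first $r$ and then $\kappa$ so that $\Gamma[\nu]\le\eta/8$. For large $n_0$, the window is then regular. Thus every singular window $\cli$ meets some $J$ with $|J|>\kappa|\cli|$. Therefore\[
N_\ell(x)\le\frac\ell{\pi\kappa}\sum_{\dist(x,J)\le|J|/\kappa}|J|,\qquad\int_\BR N_\ell\,dx\le C\ell\sum|J|^2 .
\]

Step 4 (the Fej\'er term). The derivative of the Fej\'er kernel has $L^1$ norm at most $C\ell$. Hence $\int|w_\ell-1|\,dx\le C\ell\sum|J|^2$. This bounds the integral of $\psi(w_\ell)$ over the set $\{w_\ell\ge1/5\}$.

If all $J$ within distance $1/\ell$ of $x$ have $\ell|J|\le1/2$, then $\s([x-1/\ell,x+1/\ell])\ge1/\ell$, and so $w_\ell(x)\ge1/5$. Otherwise, $x$ lies in the fivefold concentric dilation $5J$ of some $J$ with $\ell|J|>1/2$. By Jensen's inequality,
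\[
\log^+\frac1{w_\ell(x)}\le\log(9\pi\ell|J|)+\int\log\frac1{\sin^2\ell(x-t)}\,d\omega_J(t)\qquad(x\in5J).
\]
The integral of the right-hand side over $5J$ is at most $C\ell|J|^2$. Since $\psi(s)\le\log(1/s)$ for $s<1$, we obtain $\int\psi(w_\ell)\,dx\le C\ell\sum|J|^2$.

Step 5. By Corollary \ref{CyH}, we have a system with $\int_0^\ell\|v\|^2dx=O(\ell)$ whose spectrum is contained in $K$. By \eqref{tf}, $\tr\psi(T_a)=O(a^2)$. Add to $\s$ a finite positive measure with support $K$. Then $T_a$ is replaced by $T_a+X$, where $X\ge0$ and $\tr X=O(a)$, and
\[
\tr\psi(T_a+X)\le\tr\psi(T_a)+\tr X=O(a^2).
\]
By Proposition \ref{PnT}, the new measure corresponds to a system on $[0,\infty)$ with spectrum $K$. Formula \eqref{tf} with $r=2\ell$ shows that its potential satisfies $\int_0^\ell\|v\|^2dx=O(\ell)$.
\end{proof}

In particular, \eqref{K} is necessary for the spectrum of a system with a bounded potential. We do not know whether it is also sufficient in that class.

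\appendix
\section{Proof of Proposition \ref{PnT}}

{\bf 1.} We first state the results that we take from \cite{Sa}. Let $S$ be the operator in $L^2_p(0,2r)$ defined by
\[
\langle Sf,f\rangle=\int\widehat f^{\,*}d\tau\,\widehat f,\qquad\widehat f(t)=\int_0^{2r}\E^{-\I tx}f(x)\,dx .
\]
By Plancherel's theorem, $S/2$ is unitarily equivalent to $T_r$. Under \eqref{Pf}, the formula
\[
L(x)=\int_\BR\Big(\frac{\E^{\I tx}-1}t+\frac t{1+t^2}\Big)d\tau(t)
\]
defines a distribution on $\BR$.

By \cite[Theorem 4.2]{Sa}, $\tau$ is a spectral function of a system on $[0,r]$ with a square-integrable potential if and only if the following conditions hold:
\begin{itemize}
\item[$(i)$] $\tau$ is nondecreasing and satisfies \eqref{Pf};
\item[$(ii)$] $S$ is bounded and invertible;
\item[$(iii)$] on $(0,2r)$, $L$ is absolutely continuous with a square-integrable derivative, and $L(+0)-\I I_p$ is self-adjoint.
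\end{itemize}
In this case put $k=-\I L'/2$ on $(0,2r)$ and $k(-x)=k(x)^*$, so that $2k=\Phi_1'$ on $(0,2r)$ in the notation of \cite{Sa}. Then $S/2-I$ has the kernel $k(x-y)$ \cite[Lemma 4.3]{Sa}.

Furthermore, there is a lower triangular operator $E$ whose compressions to the intervals $(0,\xi)$ satisfy $S_\xi^{-1}=E_\xi^*E_\xi$ \cite[Section 3]{Sa}. Comparing the formula for $\gamma'$ in \cite[Subsection 2.2]{Sa} with the one in the proof of \cite[Proposition A.4]{Sa}, we have
\begin{equation}\label{A1}
v(x/2)=2\sqrt2\,\I\,(Ek)(x).
\end{equation}

{\bf 2.} {\it Proof of $(a)$.} On $(0,2a)$, the operator $S$ has the distribution kernel $-\I L'(x-y)$. Since $T_a-I$ is Hilbert--Schmidt, on $(-2a,2a)$ we have
\[
L'=2\I(\de_0I_p+k),\qquad\int(2a-|x|)\|k(x)\|^2dx<\infty .
\]
Hence $k$ is square-integrable on $(-2r,2r)$, and $L(+0)-L(-0)=2\I I_p$. Since $L(-x)=L(x)^*$, the last equality means that $L(+0)-\I I_p$ is self-adjoint. This proves $(iii)$. Conditions $(i)$ and $(ii)$ follow directly from the assumptions. \qed

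{\bf 3.} {\it Proof of $(b)$.} Only \eqref{tf} remains to be proved. Put $R_\xi=S_\xi/2$ and $D(\xi)=\tr\psi(R_\xi)=-\log\det_2R_\xi$. The function $D$ is continuous on $[0,2r]$, and $D(0)=0$. By \eqref{A1},
\begin{equation}\label{A2}
\tr\int_0^\xi k^*R_\xi^{-1}k\,dx=2\int_0^\xi\|Ek\|^2dx=\frac12\int_0^{\xi/2}\|v\|^2dx .
\end{equation}
Realise $R_{\xi+s}$ in $L^2_p(-s,0)\oplus L^2_p(0,\xi)$:
\[
R_{\xi+s}=\begin{bmatrix}I+A&B^*\\B&R_\xi\end{bmatrix},
\]
where $A$ and $B$ have the kernel $k(x-y)$. With $Z=B^*R_\xi^{-1}B$, the Schur complement formula gives
\[
D(\xi+s)-D(\xi)=\tr Z+\tr\psi(I+A-Z).
\]
This is immediate for finite matrices, and it extends by continuity in the Hilbert--Schmidt norm.

Translations are continuous in $L^2$, so $s^{-1}\tr Z$ tends to the left-hand side of \eqref{A2} as $s\to+0$. The squared Hilbert--Schmidt norm of $A$ is at most $2s\int_0^s\|k\|^2dx=o(s)$, and that of $Z$ is $O(s^2)$. Hence $\tr\psi(I+A-Z)=o(s)$. Thus $D$ has the continuous right derivative $\frac12\int_0^{\xi/2}\|v\|^2dx$. Integration over $0<\xi<2r$ gives \eqref{tf}. \qed

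\end{document}
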